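\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\Delta}
\newcommand{\Si}{\Sigma^\infty}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A universality property of Artin groups]{A universality property of Artin groups, surgery groups and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite complex is, after suspension, a stable wedge summand of the classifying space of an Artin group of FC type. Hence the $K$- and $L$-groups of Artin groups contain arbitrary torsion. We also construct an Artin group for which the unstable Gromov--Lawson--Rosenberg conjecture is false.
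\end{abstract}

\maketitle

\section{Introduction}
For a torsion free group $\Gamma$, the isomorphism conjectures of Farrell--Jones (\cite{FJ}) and of Baum--Connes predict that the assembly maps
\begin{gather*}
H_*(B\Gamma;\mathbb K(\Z))\to K_*(\Z[\Gamma]),\qquad H_*(B\Gamma;\mathbb L(\Z))\to L_*(\Z[\Gamma]),\\
K_*(B\Gamma)\to K_*(C^*_r\Gamma)
\end{gather*}
are isomorphisms (see \cite{LR}). Roushon (\cite{Rou}, \cite{Rou2}) studied the Farrell--Jones conjecture for several families of finite and affine type Artin groups. Huang and Osajda (\cite{HO}) then proved it for all Artin groups of FC type, which include those of finite type. A recent preprint (\cite{OAI}) proves the $K(\pi,1)$ conjecture, so that $B\Gamma$ is an explicit finite complex for every Artin group.

Once the assembly maps are isomorphisms, the groups on the right are determined by the stable homotopy type of $B\Gamma$. This is how surgery groups are approached in \cite{Rou}. For pure Artin groups of finite type, $B\Gamma$ is stably a wedge of spheres (\cite{Sch}), and the same holds for right-angled Artin groups. For the classical families of Artin groups the integral cohomology is known (see \cite{Wei}). It is natural to ask which stable homotopy types occur for Artin groups in general.

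The answer matters in geometry. A closed connected spin manifold $M^n$ with fundamental group $\Gamma$ has an index $\alpha(M)\in KO_n(C^*\Gamma)$, where $C^*\Gamma$ is the maximal real group $C^*$-algebra. The index vanishes if $M$ has a metric of positive scalar curvature. The \emph{unstable Gromov--Lawson--Rosenberg conjecture} for $\Gamma$ asserts the converse for $n\geq 5$ (see \cite{RS}). It holds for pure Artin groups of finite type (Proposition \ref{pure}). Schick (\cite{Schick}) disproved it for $\Z^4\times\Z/3$, and torsion free counterexamples were later built by asphericalization (\cite{DSS}; see also \cite{JS}). We know of no earlier counterexample among Artin groups.

Our main result is the following.

\begin{thm}\label{main}
{\rm (1)} Let $X$ be a nonempty finite simplicial complex of dimension $d$. There is an Artin group $A$ of FC type, with all labels in $\{2,3,\infty\}$, such that $\Sigma^{d+2}X$ is a stable wedge summand of $BA$.

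{\rm (2)} There are an Artin group $A$ of the same kind and a closed connected spin manifold $M$ of dimension $11$, with $\pi_1(M)\cong A$ and $\alpha(M)=0$, which has no metric of positive scalar curvature.
\end{thm}

\begin{proof}
In Definition \ref{AD} we attach an Artin group $A_\D$ to each colored flag complex $\D$, and Theorem \ref{split} determines the stable homotopy type of $BA_\D$. For (1), take for $\D$ the barycentric subdivision of $X$, which has $k=d+1$ colors, and use the summand with $J=I=\{1,\dots,k\}$. Part (2) is Theorem \ref{psc}.
\end{proof}

The groups $A_\D$ satisfy both isomorphism conjectures, and we compute their surgery groups in Theorem \ref{surgery}. One consequence is the following.

\begin{cor}\label{torsion}
For every finite abelian group $G$ there is an Artin group $A$ of FC type such that $G$ is a direct summand of each of $H_5(A;\Z)$, $K_5(\Z[A])$, $L_5(\Z[A])$ and $K_5(C^*_rA)$.
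\end{cor}

The idea is that two generators joined by a label $3$ are conjugate, so the circle of one can slide to the circle of the other. We arrange that $k$ commuting circles slide simultaneously, parametrized by a cube complex $Z$ which carries the topology of $\D$. This gives a map $T^k\times Z\to BA_\D$ from which all our results follow.

Several tools are borrowed. The complex $Z$ is a quotient of a Davis complex (\cite{Dav}), and Lemma \ref{bbcg} is a variant of the splitting of Bahri--Bendersky--Cohen--Gitler (\cite{BBCG}). The plan of killing a class by the operation $\beta P^1$ and detecting it by minimal hypersurfaces comes from \cite{Schick} and \cite{DSS}. What is new is the construction of $A_\D$, its splitting, and the finite cover in which the obstruction becomes visible. In dimension $11$ the minimal hypersurface argument depends on the generic regularity theorem of \cite{CMSW}.

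We do not settle the question in \cite{Rou} of whether every Artin group belongs to the inductively defined class $\mathcal C$ of that paper, and we prove no new case of the Farrell--Jones conjecture.

In Section 2 we recall facts on Artin groups and define $A_\D$. Section 3 contains the statements. Section 4 describes $BA_\D$ as a colored product and constructs the map from $T^k\times Z$. Theorems \ref{split}, \ref{psc} and \ref{cox} are proved in Section 5, and the surgery groups are computed in Section 6.

\section{Artin groups}
Let $S$ be a finite set, with labels $m(s,t)=m(t,s)\in\{2,3,\dots,\infty\}$ for $s\ne t$. The \emph{Artin group} $A$ has generating set $S$ and, for each finite label, the relation $sts\cdots=tst\cdots$ with $m(s,t)$ letters on each side. Adding the relations $s^2=1$ gives the Coxeter group $W$. The kernel of $A\to W$ is the \emph{pure Artin group}.

A subset $T\subset S$ is \emph{spherical} if it generates a finite subgroup of $W$. The group $A$ is of \emph{finite type} if $S$ is spherical. It is of \emph{FC type} if every subset containing no pair with label $\infty$ is spherical.

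The \emph{Salvetti complex} of $A$ has one cell of dimension $|T|$ for each spherical subset $T$, and its $2$-skeleton is the presentation complex (\cite{Sal}). The Salvetti complex of a direct product is the product of the Salvetti complexes. Changing some labels to $\infty$ amounts to passing to the subcomplex of those cells whose subsets remain spherical. We use the following two theorems.

\begin{thm}[\cite{CD}]\label{CD}
The Salvetti complex of an Artin group of FC type is aspherical. In particular the group is torsion free.
\end{thm}

\begin{thm}[\cite{HO}]\label{HO}
Artin groups of FC type, and hence their subgroups, satisfy the Farrell--Jones conjecture in $K$- and $L$-theory.
\end{thm}

A \emph{$k$-colored flag complex} is a finite flag simplicial complex $\D$ whose vertex set is partitioned into nonempty sets $V=V_1\sqcup\dots\sqcup V_k$, with no edge inside any $V_i$. An example is the barycentric subdivision of a complex of dimension $k-1$, colored by dimension. We count $\emptyset$ as a simplex. For a simplex $\sigma$, the set $\sigma_i=\sigma\cap V_i$ is empty or a single vertex.

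Write $[k]=\{1,\dots,k\}$. For $I\subset[k]$, let $\D_I$ be the full subcomplex on $\bigcup_{i\in I}V_i$. Let $S\D_I$ be its unreduced suspension, with $S\emptyset=S^0$.

\begin{defn}\label{AD}
The Artin group $A_\D$ has generators $a_i,c_i$ for $i\in[k]$, together with all $v\in V$. The labels are
\begin{align*}
m(a_i,v)=m(c_i,v)&=3&&\text{for } v\in V_i,\\
m(a_i,c_i)&=\infty&&\text{for } i\in[k],\\
m(v,v')&=\infty&&\text{for distinct non-adjacent } v,v'\in V,
\end{align*}
and all other labels are $2$.
\end{defn}

Suppose a set $T$ of generators contains no pair with label $\infty$. Then $T\cap V$ is a simplex of $\D$. For each $i$, the set $T$ contains at most one of $a_i,c_i$ and at most one element of $V_i$. So $T$ is a commuting union of subsets of types $A_1$ and $A_2$. Hence $A_\D$ is of FC type.

\section{Statements of results}
Throughout, $\D$ is a $k$-colored flag complex, and $Y_+$ denotes $Y$ with a disjoint base point.

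\begin{thm}\label{split}
There is an equivalence of spectra
$$\Si (BA_\D)_+\ \simeq\ \bigvee_{J\subset I\subset[k]}\Sigma^{|I|}\,\Si S\D_J .$$
\end{thm}

For the next two theorems, let $X_7$ be a finite simplicial complex of dimension $7$ which is homotopy equivalent to the $7$-skeleton of the standard CW model of $B(\Z/3\times\Z/3)$.

\begin{thm}\label{psc}
Let $\D$ be the barycentric subdivision of $X_7$, so that $k=8$. There are a closed connected spin manifold $M^{11}$ and a map $f:M\to BA_\D$, inducing an isomorphism of fundamental groups, with the following properties.
\begin{enumerate}
\item $f_*[M]_{KO}=0$ in $KO_{11}(BA_\D)$. Hence $\alpha(M)=0$.
\item $M$ has no metric of positive scalar curvature.
\end{enumerate}
\end{thm}

A shorter version of the argument gives the following. For $n\le7$ it needs only the classical regularity theory of minimal hypersurfaces.

\begin{thm}\label{cox}
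For each $5\le n\le 11$, the unstable Gromov--Lawson--Rosenberg conjecture fails in dimension $n$ for a torsion free subgroup of finite index in a right-angled Coxeter group.
\end{thm}

Finally we state the computation of the surgery groups.

\begin{thm}\label{surgery}
For every $n$,
$$L_n(\Z[A_\D])\ \cong\ \bigoplus_{J\subset I\subset[k]}\widetilde H_{n-|I|}(S\D_J;\mathbb L(\Z)).$$
The same formula computes $K_n(\Z[A_\D])$ with $\mathbb K(\Z)$ in place of $\mathbb L(\Z)$. It computes the complex $K$-groups $K_n(C^*_rA_\D)$ with $KU$ in place of $\mathbb L(\Z)$.
\end{thm}

\begin{rem}
The decoration of the $L$-groups is immaterial here. By Theorem \ref{HO}, the Whitehead group, the reduced projective class group and the negative $K$-groups of $\Z[A_\D]$ all vanish.
\end{rem}

\section{Artin groups and colored products}

\begin{defn}
A \emph{system} $Y$ consists, for each $i\in[k]$, of a finite CW complex $Y_i$ and subcomplexes $Y_{i,\emptyset}\subset Y_{i,v}$ for $v\in V_i$. We require that the $Y_{i,v}$ cover $Y_i$, and that $Y_{i,v}\cap Y_{i,v'}=Y_{i,\emptyset}$ for $v\neq v'$. A \emph{map of systems} is a family of maps which respects these subcomplexes. For a subcomplex $\Lambda\subset\D$, the \emph{colored product} is
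$$\Lambda[Y]=\bigcup_{\sigma\in\Lambda}\ \prod_{i\in[k]}Y_{i,\sigma_i}\ \subset\ \prod_{i\in[k]}Y_i .$$
If each $Y_{i,\emptyset}$ has a base point and $I\subset[k]$, we also put
$$\widehat\Lambda_I[Y]=\bigcup_{\sigma\in\Lambda}\ \bigwedge_{i\in I}Y_{i,\sigma_i}\ \subset\ \bigwedge_{i\in I}Y_i ,$$
which is $S^0$ when $I=\emptyset$. We write $\D_I[Y]$ for the colored product formed from $\D_I$ using only the colors in $I$.
\end{defn}

Maps of systems, and homotopies through such maps, induce maps and homotopies of colored products.

Both $\Lambda[Y]$ and $\widehat\Lambda_I[Y]$ preserve unions and intersections of subcomplexes. This gives an induction principle, which we call $(*)$.
\begin{quote}
A natural stable map between two such constructions is an equivalence for all $\Lambda$ if it is one whenever $\Lambda$ is a single simplex with its faces.
\end{quote}
Indeed, any other $\Lambda$ is the union of a maximal simplex $\sigma$ and of $\Lambda-\{\sigma\}$, and these meet in $\partial\sigma$. Induction on the number of simplices and the Mayer--Vietoris sequence show that the map is a homology isomorphism. A homology isomorphism of finite spectra is an equivalence.

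\begin{lemma}\label{bbcg}
The projections $\D[Y]_+\to\widehat\D_I[Y]$ induce an equivalence
$$\Si\D[Y]_+\simeq\bigvee_{I\subset[k]}\Si\widehat\D_I[Y].$$
\end{lemma}

\begin{proof}
The projections are natural in $\Lambda$. For a simplex they give the usual stable splitting of a product. Now apply $(*)$.
\end{proof}

We need two particular systems.

\medskip\noindent{\bf The system $\Theta$.}
Let $\Theta_i$ be the graph with two vertices $0,1$ and one edge $\Theta_{i,v}\cong[0,1]$ for each $v\in V_i$. Put $\Theta_{i,\emptyset}=\{0,1\}$, with base point $1$. We write
$$Z=\D[\Theta],\qquad Z_I=\D_I[\Theta].$$

\begin{lemma}\label{Z}
There is an equivalence $\Si (Z_I)_+\simeq\bigvee_{J\subset I}\Si S\D_J$.
\end{lemma}

\begin{proof}
Let $C$ be the union of the cubes $[0,1]^\sigma\subset[0,1]^V$ over all $\sigma\in\D_J$. Let $\partial C$ be the set of its points with some coordinate equal to $1$. Then $\widehat\D_J[\Theta]=C/\partial C$. Radial projection identifies $\partial C$ with $\D_J$, and $C$ is the cone on $\partial C$ from the origin. So $\widehat\D_J[\Theta]\simeq S\D_J$, and Lemma \ref{bbcg} applies.
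\end{proof}

\medskip\noindent{\bf The system $Y$.}
From now on, $Y_i$ denotes the Salvetti complex on the generators $\{a_i,c_i\}\cup V_i$. Let $Y_{i,\emptyset}$ be the wedge of the circles $a_i$ and $c_i$. Let $Y_{i,v}$ be the presentation complex of
$$\langle a_i,c_i,v\mid a_iva_i=va_iv,\ c_ivc_i=vc_iv\rangle .$$

The product $\prod_i Y_i$ is the Salvetti complex of a direct product of Artin groups. The group $A_\D$ is obtained from this product by changing to $\infty$ the labels of non-adjacent vertices of different colors. A cell $T$ of $\prod_iY_i$ remains spherical exactly when $T\cap V\in\D$. So the Salvetti complex of $A_\D$ is $\D[Y]$, and Theorem \ref{CD} gives
$$BA_\D=\D[Y].$$

\medskip\noindent{\bf Sliding the circles.}
For $v\in V_i$ put $w_v=va_ic_iv$. The relations give $a_i(va_i)=(va_i)v$ and $v(c_iv)=(c_iv)c_i$. Hence
$$a_iw_v=w_vc_i\quad\text{in }\pi_1(Y_{i,v}).$$
So there is a map $S^1\times\Theta_{i,v}\to Y_{i,v}$ which is the loop $a_i$ on $S^1\times\{0\}$, the loop $c_i$ on $S^1\times\{1\}$, and the word $w_v$ on $\{*\}\times\Theta_{i,v}$. These maps fit together to a map of systems $g_i:S^1\times\Theta_i\to Y_i$. Passing to colored products, we obtain maps
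$$g:T^k\times Z\to BA_\D,\qquad g_I:T^I\times Z_I\to\D_I[Y].$$

\begin{prop}\label{slide}
For every $I\subset[k]$ there is an equivalence
$$\Sigma^{|I|}\Si(Z_I)_+\simeq\Si\widehat\D_I[Y].$$
\end{prop}

\begin{proof}
Choose a stable map $S^1\to S^1_+$ which carries the generator of $H_1$ to the fundamental class. Its smash power is a stable map $S^{|I|}\to T^I_+$. Consider the stable composite
$$S^{|I|}\wedge(Z_I)_+\longrightarrow(T^I\times Z_I)_+\xrightarrow{\ g_I\ }\D_I[Y]_+\longrightarrow\widehat\D_I[Y].$$
It is natural in subcomplexes of $\D_I$. For a simplex $\sigma$, it is the smash product over $i\in I$ of the stable maps
$$S^1\wedge(\Theta_{i,\sigma_i})_+\to Y_{i,\sigma_i}.$$

If $\sigma_i=\emptyset$, both sides have reduced homology $\Z^2$, in degree one, and the two generators go to $a_i$ and $c_i$. If $\sigma_i=v$, the two $2$-cells of $Y_{i,v}$ have cellular boundaries $a_i-v$ and $c_i-v$. So both sides have reduced homology $\Z$, in degree one, and the generator goes to the generator $a_i$. In both cases the map is an equivalence. Now apply $(*)$.
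\end{proof}

\section{Proofs of Theorems \ref{split}, \ref{psc} and \ref{cox}}

\begin{proof}[Proof of Theorem \ref{split}]
Apply Lemma \ref{bbcg} to $BA_\D=\D[Y]$. Identify the summands by Proposition \ref{slide}, and split them further by Lemma \ref{Z}.
\end{proof}

For the rest of this section, $\D$ is the barycentric subdivision of $X_7$ and $k=8$. We prove three lemmas. The first produces a $3$-manifold in $Z$ which is visible in homology but not in $KO$-homology. The underlying computation is the one used in \cite{DSS}.

\begin{lemma}\label{three}
There are a closed spin $3$-manifold $N$, a map $h:N\to Z$ and a class $u\in H^3(Z;\F_3)$ such that
$$h_*[N]_{KO}=0\ \text{ in }KO_3(Z),\qquad\langle u,h_*[N]\rangle\neq0 .$$
\end{lemma}

\begin{proof}
Let $B=B(\Z/3\times\Z/3)$. Then
$$H^*(B;\F_3)=\Lambda(y_1,y_2)\otimes\F_3[t_1,t_2],$$
where $\beta y_j=t_j$, $P^1y_j=0$ and $P^1t_j=t_j^3$. For $x=y_1y_2$ we get
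$$P^1\beta x=t_1^3y_2-y_1t_2^3,\qquad \beta P^1\beta x=t_1^3t_2-t_1t_2^3\neq0 .$$
Choose a class in $H_8(B;\F_3)$ on which $\beta P^1\beta x$ is nonzero, and let $w\in H_7(B;\Z)$ be its integral Bockstein. Then $\langle P^1\beta x,w\rangle\ne0$. The class $w$ lifts to $H_7(X_7;\Z)$.

Consider the Atiyah--Hirzebruch spectral sequence for $\widetilde{KO}_*(X_7)$ localized at $3$. Its coefficients lie in degrees divisible by $4$, and consecutive homotopy groups of $KO_{(3)}$ are linked by the $k$-invariant $\pm\beta P^1$. So the first possible differential is $d^5$, and
$$d^5:E^5_{7,-4}=H_7(X_7;\Z_{(3)})\to E^5_{2,0}=H_2(X_7;\Z_{(3)})=\Z/3$$
satisfies $\langle x,d^5w\rangle=\pm\langle P^1\beta x,w\rangle\neq0$. Hence $E^\infty_{2,0}=0$. The terms of total degree $2$ and lower filtration vanish as well. Therefore every element of $\widetilde{KO}_2(X_7)$ which comes from the $2$-skeleton has finite order prime to $3$.

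Take the map $T^2\to X_7$ given by the two standard generators of $\Z/3\times\Z/3$. The class $x$ is nonzero on it. Give $T^2$ a spin structure, and multiply its reduced bordism class by a suitable integer prime to $3$. We obtain $\xi\in\widetilde\Omega^{\rm spin}_2(X_7)$ which is zero in $\widetilde{KO}_2(X_7)$ and nonzero in $H_2(X_7;\F_3)$.

By Lemma \ref{Z}, $\Sigma X_7\simeq S\D$ is a stable wedge summand of $Z_+$. The maps from spin bordism to $KO$-homology and to mod $3$ homology commute with suspension and with stable maps. So the suspension of $\xi$ gives an element of $\Omega_3^{\rm spin}(Z)$ which is zero in $KO_3(Z)$ and nonzero in $H_3(Z;\F_3)$. Let $h:N\to Z$ represent this element, and let $u$ detect it.
\end{proof}

The second lemma is the minimal hypersurface obstruction.

\begin{lemma}\label{descent}
Let $Q$ be a closed oriented manifold of dimension $r+3\le11$ with a metric of positive scalar curvature. Let $E$ be a finite complex with aspherical components, and let $q:Q\to E$ be a map. Then for all $\alpha_1,\dots,\alpha_r\in H^1(E;\Z)$ and $\omega\in H^3(E;\F_3)$,
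$$\langle\alpha_1\cdots\alpha_r\,\omega,\ q_*[Q]\rangle=0 .$$
\end{lemma}

\begin{proof}
We use the following result. In a closed oriented Riemannian manifold of dimension at most $11$, each nonzero integral homology class of codimension one is represented, after an arbitrarily small smooth perturbation of the metric, by a smooth area minimizing hypersurface with multiplicities. No perturbation is needed up to dimension $7$. The result is due to \cite{Sma} in dimension $8$, to \cite{CMS} in dimensions $9$ and $10$, and to \cite{CMSW} in dimension $11$.

A small perturbation keeps the scalar curvature positive. By Schoen--Yau (\cite{SY}), each component of the hypersurface then has a metric of positive scalar curvature. We replace a component of multiplicity $j$ by $j$ copies of it.

Applying this $r$ times gives a closed oriented $3$-manifold $P$ of positive scalar curvature, possibly empty or disconnected, with a map to $Q$. Its fundamental class goes to $\pm q^*(\alpha_1\cdots\alpha_r)\cap[Q]$.

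By \cite{GL} and Perelman's work (\cite{Per}), each component of $P$ is a connected sum of spherical space forms and copies of $S^2\times S^1$. Its fundamental group is therefore a free product of finite groups and infinite cyclic groups. The fundamental groups of the components of $E$ are torsion free, so any homomorphism to one of them factors through a free group. By asphericity, $P\to E$ factors up to homotopy through a graph. Hence $\omega$ vanishes on $P$.
\end{proof}

We will apply Lemma \ref{descent} in a finite cover of $BA_\D$, which the third lemma provides.

\begin{lemma}\label{cover}
There are a finite cover $E\to BA_\D$, classes $\alpha_1,\dots,\alpha_k\in H^1(E;\Z)$ and a map $\varphi:E\to Z$ with the following properties. The pullback of $E$ along $g:T^k\times Z\to BA_\D$ is a disjoint union of spaces $\widetilde T\times Z$, where each $\widetilde T$ is a finite cover of $T^k$. The pullback of $\alpha_1\cdots\alpha_k$ vanishes on all but one of them. On the remaining one,
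\begin{enumerate}
\item $\alpha_1\cdots\alpha_k$ pulls back to $2^k$ times a generator of $H^k(\widetilde T;\Z)$;
\item the composite $\widetilde T\times Z\to E\xrightarrow{\varphi}Z$ is homotopic to the projection.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat one color $i$ at a time. The assignment
$$a_i\mapsto(12),\qquad v\mapsto(23)\ \ (v\in V_i),\qquad c_i\mapsto(34)$$
respects the relations. It defines a four-sheeted cover $Y_i'\to Y_i$ with vertices $1,2,3,4$. The preimages of $Y_{i,\emptyset}$ and of the $Y_{i,v}$ make $Y'$ a system. Put $E=\D[Y']$. This is the restriction of the cover $\prod_i Y_i'\to\prod_i Y_i$ to $BA_\D$.

\medskip\noindent{\bf The class $\alpha_i$.}
Let $e_i$ be the cellular $1$-cochain on $Y_i'$ which is $0$ on the lifted edges that are loops, and $1$ on all other lifted edges. Consider a relation $sts=tst$, where $s$ and $t$ act as transpositions $(p\,q)$ and $(q\,r)$. Starting from any of the sheets $p,q,r$, each side of the relation changes sheet exactly twice. Starting from the fourth sheet, neither side changes sheet. So $e_i$ is a cocycle. Let $\alpha_i$ be the pullback of its class under the projection $E\to Y_i'$.

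\medskip\noindent{\bf The map $\varphi$.}
The graph $Y'_{i,\emptyset}$ has two components, with vertex sets $\{1,2\}$ and $\{3,4\}$. Send them to the vertices $0$ and $1$ of $\Theta_i$ respectively. Since $\Theta_{i,v}$ is an interval, this extends to a map $Y'_{i,v}\to\Theta_{i,v}$ for every $v$. We get a map of systems $\varphi_i:Y_i'\to\Theta_i$, and hence a map $\varphi:E\to Z$.

\medskip\noindent{\bf The pullback along $g_i$.}
The permutation defined by $w_v$ does not depend on $v\in V_i$. So loops in $\Theta_i$ have trivial monodromy, while the circle $S^1\times\{0\}$ has monodromy $(12)$. Hence the pullback of $Y_i'$ along $g_i$ is
$$(\widetilde S^1\times\Theta_i)\ \sqcup\ (S^1\times\Theta_i)\ \sqcup\ (S^1\times\Theta_i),$$
where $\widetilde S^1\to S^1$ is the connected double cover.

The value of $e_i$ on the lift of $w_v$ from a given sheet is also independent of $v$. So the pullback of $e_i$ vanishes on loops in the factors $\Theta_i$. On the three circle factors it takes the values $2$, $0$ and $0$. Thus its class is zero on the last two components. On the first it is twice a generator of $H^1(\widetilde S^1;\Z)$.

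On the first component, $\widetilde S^1\times\{0\}$ goes to the connected double cover of $a_i$, which lies on the sheets $1,2$. Likewise $\widetilde S^1\times\{1\}$ goes to the connected double cover of $c_i$, which lies on the sheets $3,4$. So the composite
$$\widetilde S^1\times\Theta_i\to Y_i'\xrightarrow{\ \varphi_i\ }\Theta_i$$
agrees with the projection on $\widetilde S^1\times\{0,1\}$. It also sends $\widetilde S^1\times\Theta_{i,v}$ into the interval $\Theta_{i,v}$. The straight line homotopy joins it to the projection through maps of systems.

Finally we take colored products over all $i$. The pullback of $E$ along $g$ has one piece $\widetilde T\times Z$ for each choice of one of the three components in every color. The product $\alpha_1\cdots\alpha_k$ vanishes unless the first component is chosen in every color. For that choice, (1) and (2) hold by the above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{psc}]
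Take $N$, $h$ and $u$ from Lemma \ref{three}. Give $M_0=T^8\times N$ a product spin structure, and put
$$f_0=g\circ(\mathrm{id}\times h):M_0\to BA_\D .$$
The $KO$-orientation of spin manifolds is multiplicative, so
$$(f_0)_*[M_0]_{KO}=g_*\big([T^8]_{KO}\times h_*[N]_{KO}\big)=0 .$$

The group $A_\D$ is finitely presented. By surgeries on $0$- and $1$-spheres, $(M_0,f_0)$ is spin bordant over $BA_\D$ to a pair $(M,f)$ with $M$ connected and $f$ an isomorphism on $\pi_1$. Then $f_*[M]_{KO}=0$. The index $\alpha(M)$ is the image of this class under the assembly map, so (1) follows.

Let $M'\to E$ and $M_0'\to E$ be obtained by pulling back the cover of Lemma \ref{cover}. The bordism lifts too, so $M'$ and $M_0'$ define the same class in $H_{11}(E;\Z)$. The manifold $M_0'$ is the disjoint union of the manifolds $\widetilde T\times N$. By Lemma \ref{cover}, only one of them contributes to the following number, and
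$$\langle\alpha_1\cdots\alpha_8\,\varphi^*u,\ [M']\rangle=\pm2^8\,\langle u,h_*[N]\rangle\neq0\quad\text{in }\F_3 .$$

The space $E$ is a finite cover of a finite aspherical complex. By Lemma \ref{descent}, $M'$ has no metric of positive scalar curvature. Since $M'$ is a finite cover of $M$, neither has $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cox}]
Let $W_\D$ be the right-angled Coxeter group with nerve $\D$. Let $\Gamma$ be the kernel of the homomorphism $W_\D\to(\Z/2)^k$ which sends $V_i$ to the $i$-th basis vector. This homomorphism is injective on the subgroup generated by any simplex, so $\Gamma$ acts freely on the Davis complex. The quotient has vertex set $\{0,1\}^k$, and its cubes are those of $Z$. Since the Davis complex is contractible (\cite{Dav}), we have $Z=B\Gamma$.

Put $r=n-3$. The group $\Gamma\times\Z^r$ is torsion free and has finite index in the right-angled Coxeter group $W_\D\times(\Z/2*\Z/2)^r$. Consider $\mathrm{id}\times h:T^r\times N\to T^r\times Z$. As above, it is spin bordant to a map from a connected manifold $M^n$ which is an isomorphism on $\pi_1$, and $\alpha(M)=0$. The product of $u$ with the $r$ coordinate classes of $T^r$ is nonzero on $M$. By Lemma \ref{descent}, $M$ has no metric of positive scalar curvature.
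\end{proof}

\section{Computation of the surgery groups}
In this section $\D$ is again an arbitrary $k$-colored flag complex.

\begin{proof}[Proof of Theorem \ref{surgery}]
The group $A_\D$ is torsion free and of FC type. By Theorem \ref{HO}, the assembly maps for $K_*(\Z[A_\D])$ and $L_*(\Z[A_\D])$ are isomorphisms (see \cite{LR}).

For the Baum--Connes conjecture, recall that a label $m(s,t)=\infty$ splits an Artin group as an amalgamated product of standard subgroups with fewer generators (\cite{vdL}). For $A_\D$ this process ends in finite products of copies of $\Z$ and of the three strand braid group. These groups are a-T-menable, so they satisfy the Baum--Connes conjecture with coefficients (\cite{HK}). That property passes to amalgamated products whose vertex and edge groups have it (\cite{Oyo}). So the third assembly map is an isomorphism too.

It remains to apply each of the three homology theories to Theorem \ref{split}.
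\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
We may assume $G\ne0$. Let $X$ be a wedge of pseudo-projective planes with $H_1(X;\Z)=G$ and $H_2(X;\Z)=0$. Let $\D$ be the barycentric subdivision of a triangulation of $X$, so that $k=3$. By Theorem \ref{split}, the Moore spectrum $\Sigma^4\Si X$ is a wedge summand of $\Si(BA_\D)_+$.

For any spectrum $\mathbb E$ there is an exact sequence
$$0\to G\otimes\pi_0\mathbb E\to\widetilde H_5(\Sigma^4X;\mathbb E)\to\mathrm{Tor}(G,\pi_{-1}\mathbb E)\to0 .$$
Each of $H\Z$, $\mathbb K(\Z)$, $\mathbb L(\Z)$ and $KU$ has $\pi_0=\Z$ and $\pi_{-1}=0$. So the middle term is $G$ in all four cases, and Theorem \ref{surgery} completes the proof.
\end{proof}

For comparison we record the situation for pure Artin groups of finite type. The proposition only combines known results; the stable splitting in it is due to Schaper (\cite{Sch}).

\begin{prop}\label{pure}
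Let $P$ be a pure Artin group of finite type, with Betti numbers $b_j$. Then
$$L_n(\Z[P])\cong\bigoplus_{j\ge0}L_{n-j}(\Z)^{b_j},$$
and the unstable Gromov--Lawson--Rosenberg conjecture holds for $P$.
\end{prop}

\begin{proof}
By \cite{Del}, $BP$ is the complement of the complexified reflection arrangement. If there are $m$ hyperplanes, their equations define a map $BP\to T^m$. The group $H^*(BP;\Z)$ has a basis of square free monomials in the classes pulled back from the circle factors (\cite{OT}).

Stably, $T^m_+$ is a wedge of spheres indexed by all square free monomials. Projecting to the spheres of the chosen basis gives a stable map from $BP_+$ which is a homology isomorphism. So $BP_+$ is stably a wedge of spheres, and $BP_+\to T^m_+$ is stably split injective. The formula for the surgery groups now follows from Theorem \ref{HO}.

The composite $ko_n(BP)\to ko_n(T^m)\to KO_n(T^m)\cong KO_n(C^*\Z^m)$ is injective, and it factors through $KO_n(C^*P)$. So a spin manifold with fundamental group $P$ and $\alpha=0$ has trivial class in $ko_n(BP)$. For $n\geq5$ it has a metric of positive scalar curvature, by the theorem of Stolz and Jung (see \cite{RS}).
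\end{proof}

\begin{rem}
The formula in Theorem 3.4 of the arXiv version of \cite{Rou} contains only the terms $j=0,1$. The other terms are needed in rank at least two, where $b_2\ne0$.
\end{rem}

We close with a remark and a problem.

\begin{rem}
The manifold $M$ of Theorem \ref{psc} has trivial class in $KO_{11}(BA_\D)$. So its product with a high power of a Bott manifold has trivial class in connective $KO$-homology. By the theorem of Stolz and Jung, this product does have a metric of positive scalar curvature. Thus only the unstable form of the conjecture is contradicted.
\end{rem}

\medskip\noindent{\bf Problem.} Decide whether the unstable Gromov--Lawson--Rosenberg conjecture holds for the classical braid groups and the other Artin groups of finite type. Our construction depends on the labels $\infty$, and says nothing about these groups.

\end{document}
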